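# On the Propagation of the Boundary of Space-Time Coupled to Matter and Gravity

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove that Jourjine's equation of motion for the boundary of space-time, coupled to the full Einstein equations and to reflected scalar and Maxwell fields, is locally well posed in every dimension $D\ge4$ whenever the waves on the boundary are slower than light. For a tensionless boundary, strict convexity or concavity in its rest frame suffices. The only free boundary datum is the incoming gravitational radiation. It is defined covariantly, and the solution is unique up to isometry. The same theorem gives a covariant solution of the vacuum problem with prescribed mean curvature, for all boundaries whose second fundamental form singles out a time-like direction.

# 1. Introduction

Jourjine [1] treated the boundary of space-time as a membrane with tension constant $a$. Varying the matter-gravity action with respect to its position, he obtained

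$$\chi^2-\chi^{ab}\chi_{ab}+\tfrac12a\kappa\chi=0,\qquad(1)$$

where $\chi_{ab}$ is the second fundamental form. He left open whether this equation propagates, and he imposed boundary conditions only on the fluctuations of the metric. It was therefore not known whether the system determines an evolution.

Much is known for other boundary laws in vacuum. Friedrich and Nagy [2] solved the four-dimensional problem with prescribed mean curvature, and Kreiss, Reula, Sarbach and Winicour [3] found well-posed conditions in harmonic gauge. In both works the data refer to an arbitrary time-like vector field on the boundary. Friedrich [4] called the resulting difficulty the problem of geometric uniqueness. He suggested taking the vector field from the second fundamental form, but did not solve that problem. The uniqueness theorem of [5] still involves a gauge source field.

Covariant results exist for totally geodesic and umbilic boundaries [6]. An and Anderson [7] solved the vacuum Dirichlet problem by the Nash-Moser method when the Brown-York tensor is Lorentzian. The linear analysis of [8] finds a loss of derivatives for all data that contain the conformal class of the boundary metric. None of these results covers (1).

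Here we solve the coupled problem for a family of laws that contains both (1) and prescribed mean curvature. We borrow the triangular boundary conditions of [3], in a second-order form close to that of [9], and we treat the boundary as a free front, as in the theory of shocks [10]. Two apparent losses of derivatives remain. One comes from the matter, because Neumann data do not give a full energy estimate [11]. We remove it with a multiplier that exists when the boundary waves are slower than light. The other comes from the rest frame, which depends on second derivatives of the position of the boundary. It is removed by a cancellation in the transport equations.

# 2. Equations of Motion

We take $X=[0,T]\times S$, with $S$ compact and $\dim X=D\ge4$. The metric has signature $(-+\cdots+)$, the slices of constant $t$ are space-like, and $\Sigma=[0,T]\times\partial S$ is time-like. The outward unit normal of $\Sigma$ is $n$, its metric is $h_{ab}$, its connection is $\mathcal D$, and $\chi_{ab}=\nabla_an_b$ has trace $\chi$. The codifferential is $\delta$. A field is called *flat* if it vanishes to infinite order at $t=0$.

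The matter consists of finitely many scalars $\phi$ with a smooth potential $V$ and finitely many Maxwell fields. We write $F$ for any of the forms $d\phi$ and for any of the field strengths. The matter equations, with the Neumann and bag conditions of [1], are

$$dF=0,\qquad \delta F=-\partial V/\partial\phi\ \text{ or }\ 0,\qquad \iota_nF|_\Sigma=0.\qquad(2)$$

Gravity and the boundary obey

$$R_{\mu\nu}-\tfrac12Rg_{\mu\nu}+\Lambda g_{\mu\nu}=\kappa T_{\mu\nu},\qquad(3)$$

$$b\,(\chi^2-\chi^{ab}\chi_{ab})+c\,\chi=H.\qquad(4)$$

Here $b,c$ are constants and $H$ is a prescribed external pressure. Prescribed mean curvature is the case $b=0$, $c=1$. Eq. (1) is the case $b=1$, $c=a\kappa/2$, $H=0$. For $\Lambda=0$ the Gauss equation turns it into $R'+2\kappa T_{\mu\nu}n^\mu n^\nu+c\chi=0$, with $R'$ the curvature scalar of $h$. This is Eq. (23) of [1] up to the sign of $a$, and we allow both signs.

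A normal displacement $f$ changes $\chi_{ab}$ by $-\mathcal D_a\mathcal D_bf$ to leading order. The principal part of (4) is therefore

$$\mathcal P=P^{ab}\mathcal D_a\mathcal D_b,\qquad P^{ab}=2b(\chi h^{ab}-\chi^{ab})+c\,h^{ab}.$$

For $c=0$ this is the Brown-York operator that appears in [7].

Suppose that $\chi^a{}_b$ has a future unit time-like eigenvector $u$, with eigenvalue $\chi_0$. We call $u^\perp\subset T\Sigma$ the *screen*. It has an orthonormal eigenbasis $e_A$ with eigenvalues $\chi_A$. Put $s=\sum_A\chi_A$ and $p_0=2bs+c$. When $p_0\neq0$,

$$P=p_0\Big(-u\otimes u+\sum_Av_A^2\,e_A\otimes e_A\Big),\qquad v_A^2=1-\frac{2b(\chi_A-\chi_0)}{p_0}.\qquad(5)$$

Thus the $v_A$ are the speeds of the boundary waves. We assume the following along $\partial S$ at $t=0$. All three conditions are open.

**(A)** The eigenvector $u$ exists and $\chi_0$ is a simple eigenvalue.

**(B)** $p_0\ne0$, all $v_A^2>0$, and $P(dt,dt)/p_0<0$.

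**(C)** If matter fields are present, all $v_A<1$.

The last inequality in (B) is automatic when all $v_A\le1$. In particular, (B) always holds for prescribed mean curvature.

For Eq. (1) the conditions are easy to check. It reads $p_0\chi_0=-(s^2-\sum\chi_A^2+cs)$. The eigenvalue of $P$ along $e_A$ is $p_A=2\chi_0+2s_A+c$, where $s_A=s-\chi_A$. Eliminating $\chi_0$ gives

$$p_0\,p_A=(s_A+c)^2+s_A^2+2\sum_{B\ne A}\chi_B^2.\qquad(6)$$

So wherever $u$ exists, Eq. (1) is hyperbolic unless $a=0$ and at most one $\chi_A$ is non-zero. A Riemannian counterpart is the ellipticity criterion of [12].

Suppose now that the $\chi_A$ are non-zero and of one sign, and that $a\chi_A\ge0$. Then $\chi_A/p_0>0>\chi_0/p_0$, so $0<v_A<1$ and (A)-(C) all hold. For $D=4$ and $a=0$ the speeds are $v_1=\chi_2/s$ and $v_2=\chi_1/s$. On a round sphere both are one half of the speed of light.

It remains to specify the incoming radiation. Label a point of $\Sigma$ by the point $y\in\partial S$ where its $u$-line starts and by the proper time $\tau$ along that line. Identify the screens along each line by Fermi transport. With $\ell=u+n$ we require

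$$H=H(\tau,y),\qquad \big[R(\ell,e_A,\ell,e_B)\big]^{\rm tf}=q_{AB}(\tau,y).\qquad(7)$$

Here $e_A$ is any Fermi transported frame of the screen, and tf is the trace-free part. The tensor $q$ has $D(D-3)/2$ components. For $D=4$ it is the Weyl scalar $\Psi_0$ in the rest frame of the boundary.

No coordinates or gauge sources enter (7). A change of initial slice only shifts $\tau$ by a function of $y$, relabels the lines, and identifies the screens by a $\tau$-independent isometry.

The *data* are Cauchy data on $S$, the angle between $S$ and $\Sigma$, and the pair $(H,q)$. We call them *compatible* if there are smooth *reference fields* $(\bar g,\bar\phi,\bar F)$ which induce the Cauchy data and the angle, satisfy (A)-(C), and solve (2)-(4) and (7) up to flat errors. These are the usual constraints and corner conditions, which any smooth solution must obey.

The data fix the Taylor series of the reference fields up to a diffeomorphism. To see this, extend the fields slightly past $\Sigma$ and use Gaussian coordinates based on $S$. The bulk equations then fix all time derivatives on $S$. The boundary is a graph $r=f$, where $r$ is a collar coordinate and $S=\{r\le0\}$. Initially $f=0$, and the angle gives $\partial_tf$. Eq. (4) is affine in $\partial_t^2f$, because its quadratic part vanishes on tensors of rank one, and the coefficient is non-zero by (B). Its $j$-th time derivative fixes $\partial_t^{j+2}f$, since $\partial_t^j(\tau,y)$ contains at most $j+1$ time derivatives of $f$. In vacuum, therefore, the corner conditions merely prescribe the Taylor series of $q$ at $\tau=0$.

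**Theorem.** *For all smooth compatible data there is $T>0$ such that (2)-(4) and (7) have a smooth solution on $[0,T]\times S$ with these data. Any two such solutions are related near $S$ by an isometry that fixes $S$ and preserves the boundary and the matter fields. In suitable coordinates the solution depends continuously on the data in $C^\infty$.*

Conversely, every solution obeying (A)-(C) defines compatible data. The germs of these solutions, modulo isometries fixing $S$, are thus in one-to-one correspondence with compatible data.

# 3. Linear Estimates

In this section $g$, $u$ and $P$ are given and smooth. We write $\|w\|_k$ and $|w|_k$ for the $H^k$ norms on the parts of $X$ and $\Sigma$ between the times $0$ and $t$. The norms $\|w(t)\|_k$ and $|w(t)|_k$ are taken at time $t$ and include time derivatives.

We use the following standard results.

**(i)** The wave equation with prescribed $w$, $n(w)$ or $\ell(w)$ on $\Sigma$, and the Maxwell equations with $\iota_nF=0$, have unique smooth solutions for smooth data compatible to all orders [3, 13]. For flat $w$, $j=0,1$ and $k\ge1$ one has (see [3] and Sec. 2 of [7])

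$$\|w(t)\|_k+\sum_{i\le k}|\nabla^iw|_0\le C\big(\|\Box w\|_{k-1}+|\ell^jw|_{k-j}\big).\qquad(8)$$

**(ii)** A smooth fully nonlinear scalar hyperbolic equation of second order on a closed manifold has a unique local smooth solution. It continues as long as its $C^4$ norm is bounded and the hyperbolicity is uniform [14].

**(iii)** By the Moser inequalities, products, compositions and commutators are bounded linearly in the highest Sobolev norm, with constants depending on low $C^m$ norms [14]. Our fields will differ from fixed smooth fields by flat ones. They extend to $t<0$, so these constants and the Sobolev constants are uniform for small $t$.

We denote by $Z$ a finite family of vector fields which are tangent to $\Sigma$, span $T\Sigma$ there, and span $TX$ in the interior. A form annihilated by both $n\wedge$ and $\iota_n$ vanishes. Hence, for any form $F$,

$$\nabla F\ \text{ is a linear function of }\ \nabla_ZF,\ dF,\ \delta F,\qquad(9)$$

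with smooth coefficients. The constants in Lemmas 1 and 2 depend only on $C^4$ bounds for the coefficients and on the margins in the assumed inequalities.

**Lemma 1.** *Let $\omega$ be a one-form, and let $\omega_*$ be either $\omega(\ell)$ or the pull-back of $\omega$ to $\Sigma$. Then*

$$\|\omega(t)\|_0+|\omega|_0\le C\big(\|\omega(0)\|_0+|\omega_*|_0+\|d\omega\|_0+\|\delta\omega\|_0\big).$$

*Proof.* This is the multiplier argument of [3]. Contract $\omega_\mu\omega_\nu-\frac12g_{\mu\nu}\omega^\rho\omega_\rho$ with a time-like extension of $u+\epsilon n$. The energy gained through $\Sigma$ has density

$$\omega_n\omega_u+\tfrac\epsilon2\Big(\omega_n^2+\omega_u^2-\sum\omega_A^2\Big).$$

For $\epsilon=\frac12$ it is negative definite on $\omega(\ell)=0$. For $\epsilon=-\frac12$ it is negative definite on $\omega_u=\omega_A=0$. In each case it is at most $-C^{-1}|\omega|^2+C|\omega_*|^2$, and Gronwall's inequality applies. ∎

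The next estimate controls the matter. It says that Neumann data cost no derivatives if they solve a slow wave equation on the boundary.

**Lemma 2.** *Let $P$ have the form (5) with $0<v_A<1$. For a form $F$ put $J=\iota_nF|_\Sigma$. Then*

$$\|F(t)\|_1\le C\big(\|F(0)\|_1+|J(0)|_1+\|dF\|_1+\|\delta F\|_1+|\mathcal PJ|_0\big).\qquad(10)$$

*Proof.* Call the bracket $\mathcal K$, and let $F_\top$ be the pull-back of $F$ to $\Sigma$. The energy inequality for $\mathcal P$ gives $|J(t)|_1\le C\mathcal K$.

Extend $n$ to the interior. Since $\Box=-(d\delta+\delta d)$ up to curvature, the localized components of $\iota_nF$ solve wave equations with sources bounded in $L^2$ by $C(\mathcal K+\|F\|_1)$. Their Dirichlet data are given by $J$. Lemma 1, applied to their differentials, bounds $|\iota_n\nabla_nF|_0$ by the same quantity. On $\Sigma$ we have

$$dF_\top=(dF)_\top,\qquad \delta F_\top=(\delta F+\iota_n\nabla_nF)_\top+O(F).$$

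The trace theorem now gives

$$|F_\top|_0+|dF_\top|_0+|\delta F_\top|_0\le C(\mathcal K+\|F\|_1).\qquad(11)$$

Choose a constant $\lambda$ with $1<\lambda<1/\max v_A^2$. Then

$$E=h^{-1}-\frac{\lambda}{p_0}P=(\lambda-1)\,u\otimes u+\sum_A(1-\lambda v_A^2)\,e_A\otimes e_A\qquad(12)$$

is positive definite. We may therefore choose the fields $Z$ so that $\sum Z\otimes Z=E$ on $\Sigma$. Let $\tilde\nabla$ be a connection on $X$ which, along $\Sigma$, annihilates $n$ and restricts to $\mathcal D$.

Add the energy identities of the forms $\tilde\nabla_ZF$, using their usual stress tensors and a time-like extension of $u$. The bulk terms are at most $C(\mathcal K^2+\|F\|_1^2)$. With $\Omega=u\wedge J$, the boundary term is

$$\begin{aligned}\int_\Sigma E^{ab}\langle\mathcal D_aJ,\iota_u\mathcal D_bF_\top\rangle&\simeq\int_\Sigma\frac\lambda{p_0}\langle u\wedge\mathcal PJ,F_\top\rangle-\langle\mathcal D^a\mathcal D_a\Omega,F_\top\rangle\\&\simeq\int_\Sigma\frac\lambda{p_0}\langle u\wedge\mathcal PJ,F_\top\rangle+\langle d\Omega,dF_\top\rangle+\langle\delta\Omega,\delta F_\top\rangle.\end{aligned}$$

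We integrated by parts, used the Weitzenböck formula on $\Sigma$, and integrated by parts again. The sign $\simeq$ omits integrals of $O\big((|J|+|\mathcal DJ|)|F_\top|\big)$ over $\Sigma$ and over its two ends.

By (11) and the trace theorem, the whole boundary term is at most $C\mathcal K(\mathcal K+\|F\|_1+\|F(t)\|_1)$. Using (9) we obtain $\|F(t)\|_1^2\le C(\mathcal K^2+\|F\|_1^2)$, and Gronwall's inequality gives (10). ∎

For gravity we need triangular boundary conditions of higher order. Let $w$ be a section of a vector bundle that splits near $\Sigma$ into blocks $w_1,\dots,w_N$. Consider

$$\Box w=\sigma+L_1w,\qquad \ell^jw_I=\rho_I+L_j(w_1,\dots,w_{I-1})+L_{j-1}w\ \text{ on }\Sigma,\qquad(13)$$

where $j\ge1$ and each $L_i$ is a smooth linear differential operator of order $i$.

**Lemma 3.** *There is a linear map from smooth flat $(\sigma,\rho)$ to smooth flat solutions of (13) such that, for every $k\ge j$, the left side of (8) is at most $C(\|\sigma\|_{k-1}+|\rho|_{k-j})$.*

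*Proof.* It suffices to find a map with this bound that solves (13) up to errors of data norm at most $C\|w\|_k$. The squared norm of the error is then bounded by the time integral of the squared norm of the data, so the Neumann series converges for every $k$.

Errors of this size allow us to drop $L_1w$ and $L_{j-1}w$, and to trivialize the bundles with a partition of unity. The blocks can then be solved in order, so a single scalar remains.

The case $j=1$ is (i). For $j>1$, extend $\ell$ to $X$ and solve $\Box z=\ell\sigma$, $\ell^{j-1}z=\rho$ by induction. Then solve $\Box w=\sigma$, $\ell w=z$. The function $\ell w-z$ vanishes on $\Sigma$ and has source $[\Box,\ell]w$. The Dirichlet case of (8), at order $k-1$, gives $|\ell^jw-\rho|_{k-j}\le C\|w\|_k$. ∎

# 4. The Coupled System

We now prove the theorem.

**Reduction.** Extend the reference fields past $\Sigma$, and let $\bar\nabla$ be the connection of $\bar g$. We seek the solution on the moving domain $X_f=\{r\le f\}$, where $f$ is a function on $\Sigma$. Put

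$$C_\nu=g^{\alpha\beta}\big(\bar\nabla_\alpha g_{\beta\nu}-\tfrac12\bar\nabla_\nu g_{\alpha\beta}\big),\qquad Q_{\alpha\beta|\mu\nu}=\bar\nabla_{(\alpha}\bar\nabla_{\beta)}g_{\mu\nu}.$$

Replacing $R_{\mu\nu}$ by $R_{\mu\nu}-\nabla_{(\mu}C_{\nu)}$ in the trace-reversed form of (3) gives

$$g^{\alpha\beta}\bar\nabla_\alpha\bar\nabla_\beta g=\mathcal N(x,g,\bar\nabla g,\phi,F).\qquad(14)$$

On the graph we impose (4), (7) and

$$Q_{\ell\ell|\ell\nu}=0,\qquad \nabla_\ell C_\nu=0.\qquad(15)$$

Let $m=u-n$, so that $g^{-1}=-\frac12(\ell\otimes m+m\otimes\ell)+\sum e_A\otimes e_A$. Modulo terms without $Q$, and with repeated screen indices summed,

$$\begin{aligned}-2R_{\ell A\ell B}&\equiv Q_{\ell\ell|AB}+Q_{AB|\ell\ell}-Q_{\ell A|\ell B}-Q_{\ell B|\ell A},\\-2\nabla_\ell C_\ell&\equiv Q_{\ell\ell|AA}+Q_{\ell m|\ell\ell}-2Q_{\ell A|\ell A},\\-2\nabla_\ell C_B&\equiv Q_{\ell\ell|mB}+Q_{\ell m|\ell B}-Q_{\ell B|\ell m}-2Q_{\ell A|AB}+Q_{\ell B|AA},\\-2\nabla_\ell C_m&\equiv Q_{\ell\ell|mm}-2Q_{\ell A|mA}+Q_{\ell m|AA}.\end{aligned}$$

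Order the blocks of the metric as $(\ell\nu)$, $(AB)$, $(mB)$, $(mm)$. The radiation condition and (15) then take the form

$$Q_{\ell\ell|I}=\sum_{I'<I}L_{II'}^{\alpha\beta}\,Q_{\alpha\beta|I'}+M_I.\qquad(16)$$

The coefficients $L$ and $M$ are smooth functions of $x$, $\partial^{\le2}f$, $G$, $\Theta$ and $e$. Here $G=(g,\bar\nabla g)$ on the graph, $\Theta=(\tau,y)$, and $e$ is a finite family of Fermi transported vectors spanning the screen. We embed $\partial S$ in a Euclidean space to define norms of $y$. If $\pi$ is the projector on the screen and $\Gamma$ the connection matrix of $g$, then

$$u(\Theta)=(1,0),\qquad u(e)=u(\pi)\,e-\pi\Gamma_ue.\qquad(17)$$

We identify $X$ with $X_f$ by $r\mapsto r+\zeta(r)f$, where $\zeta$ is a cutoff equal to one near $r=0$. Tensor components are composed with this map but are *not* transformed. Thus $\bar\nabla$ becomes an operator on $X$ whose coefficients contain only $f$ and $\partial f$.

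**Iteration.** Given smooth $U=(f,\Theta,e,g,\phi,F)$, define $U^+$ in four steps.

1. Solve (4) for $f^+$. In the expression for $\chi_{ab}$ use the old functions $G$, and on the right use $H(\Theta)$. This $\chi_{ab}$ defines $u$, $\pi$ and $P$.
2. Solve (17) for $\Theta^+$ and $e^+$, with coefficients formed from $f^+$ and $G$.
3. On $X_{f^+}$ solve the linear problem (14), (16) for $g^+$. The coefficients $g^{\alpha\beta}$ and the source $\mathcal N$ are the old functions on $X$, while $L$ and $M$ are formed from $f^+,G,\Theta^+,e^+$.
4. On $X_{f^+}$ solve (2) for $\phi^+,F^+$, using the old metric components and the old $\partial V/\partial\phi$.

We start from the reference state $\bar U$, which has $f=0$, and use its initial values at every step. The steps are solvable by (ii), by integration along $u$, by Lemma 3 and by (i). Each determines the Taylor series of its solution, so $U^+-\bar U$ is flat whenever $U-\bar U$ is.

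**Bounds.** Put $W=(g,\bar\nabla g,Q)$. For $k\ge D+14$ define

$$\mathcal A=|f|_k^2+|\Theta|_{k-1}^2+|e|_{k-2}^2+\|W\|_{k-2}^2+\|(\phi,F)\|_{k-1}^2,$$

$$\mathcal B=|W|_{k-2}^2,\qquad \mathcal I=1+\int_0^t(\mathcal A+\mathcal B)\,dt'.$$

Fix $\varepsilon>0$ so small that (A)-(C) persist, for short times, within distance $\varepsilon$ of $\bar U$ in $C^{10}$. We claim that while $U$ and $U^+$ stay within this distance,

$$\mathcal A^+\le C\,\mathcal I,\qquad \mathcal B^+\le C(\mathcal A+\mathcal I),\qquad(18)$$

with $C\geq 1$ depending on $k$ but not on $U$.

The chain rule gives $\|g\|_k^2\le C(1+\mathcal A)$ and $|G|_{k-1}^2\le C(1+\mathcal A+\mathcal B)$. By integration in time, the corresponding squared norms of one order less are at most $C\mathcal I$. We use this and (iii) throughout.

*Step 1.* Differentiating (4) $j$ times, $1\le j\le k-1$, gives

$$|\mathcal P\partial^jf^+|_0\le C\big(1+|f^+|_k+|G|_{k-1}+|\Theta|_{k-1}\big).$$

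The energy inequality for $\mathcal P$ and Gronwall's inequality yield

$$|f^+(t)|_k^2+|\mathcal P\partial^jf^+|_0^2\le C(1+\mathcal A+\mathcal B).\qquad(19)$$

In particular $|f^+|_k^2\le C\mathcal I$.

*Step 2.* The field $u$ has only $k-2$ controlled derivatives, whereas $\Theta^+$ needs $k-1$. At fixed $h$, however, a variation $\dot\chi$ of the second fundamental form changes the eigenvector by

$$\dot u=\sum_A\frac{\dot\chi(u,e_A)}{\chi_0-\chi_A}\,e_A,$$

in an eigenbasis $e_A$. Hence a variation of $\partial^2f^+$ enters $u^a$ only in the form $K^{ac}u^d\,\partial_c\partial_d\dot f$, where $K$ is smooth by (A). The highest term of $\partial^ju^a$ is therefore $K^{ac}\,u(\partial_c\partial^jf^+)$, which is a derivative along the flow. For $1\le j\le k-1$ we obtain

$$\Big|u\big(\partial^j\Theta^++K^{ac}\,\partial_a\Theta^+\,\partial_c\partial^jf^+\big)\Big|_0\le C\big(1+|f^+|_k+|G|_{k-1}+|\Theta^+|_{k-1}\big).\qquad(20)$$

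Similarly, for $j\le k-2$,

$$\Big|u\big(\partial^je^+-(\partial^j\pi)e^+\big)\Big|_0\le C\big(1+|f^+|_k+|G|_{k-2}+|e^+|_{k-2}\big).\qquad(21)$$

The $L^2$ transport estimate, (19) and Gronwall's inequality give $|\Theta^+|_{k-1}^2+|e^+|_{k-2}^2\le C\mathcal I$.

*Step 3.* Regard $Q^+$ as a one-form in its first index. Its curl is given by commuting the derivatives $\bar\nabla$, and its divergence by differentiating (14). This is a first-order system with principal coefficients depending on $g$ and $\partial^{\le1}f^+$. Its sources are smooth functions of $x$, $W^+$, $W$, $\partial^{\le2}(f,f^+)$ and $\partial^{\le1}(\phi,F)$.

Apply $Z^j$, $j\le k-2$, to this system and to (16). The bulk and boundary errors have squared $L^2$ norms at most $C(\mathcal A+\mathcal I+\|W^+\|^2_{k-2})$. For the boundary commutator we use $|Q^+|_{k-3}\le C\|Q^+\|_{k-2}$.

Now apply Lemma 1 to the localized one-forms $(Z^jQ^+)_{\cdot\,\beta|I}$. Take the blocks $I$ in order, and within each block take $\beta=\ell$ first. For $\beta=\ell$, Eq. (16) expresses the $\ell$-component through earlier blocks. For $\beta\ne\ell$ it has already been bounded, because $Q_{\ell\beta|I}=Q_{\beta\ell|I}$. Therefore

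$$\|Z^jQ^+(t)\|_0^2+|Z^jQ^+|_0^2\le C\big(\mathcal A+\mathcal I+\|W^+\|_{k-2}^2\big).\qquad(22)$$

Normal derivatives follow from (9), by induction on their number. The components $g^+$ and $\bar\nabla g^+$ follow by integration in time, both in $X$ and on $\Sigma$. Thus $\|W^+\|^2_{k-2}\le C\big(\mathcal I+\int_0^t\|W^+\|^2_{k-2}\big)$. Gronwall's inequality and (22) give $\|W^+\|^2_{k-2}\le C\mathcal I$ and the second half of (18).

*Step 4.* Apply $Z^j$, $j\le k-2$, to (2). The squared $H^1$ norms of $d(Z^jF^+)$ and $\delta(Z^jF^+)$ are at most $C(\mathcal A+\mathcal I+\|F^+\|_{k-1}^2)$.

The boundary condition is $g^{\mu\nu}(dr-df^+)_\mu F^+_{\nu\cdots}=0$. For $j\ge1$ it gives

$$\iota_nZ^jF^+=\beta^a\,\partial_aZ^jf^++\rho.\qquad(23)$$

The coefficients $\beta^a$ are bounded in $C^2$. The remainder $\rho$ contains at most $j$ derivatives of $f^+$ and $g$, and at most $j-1$ derivatives of $F^+$. The same expression, cut off near $\Sigma$, extends $\rho$ to $X$, with $\|\rho\|_2^2\le C(\mathcal A+\mathcal I+\|F^+\|_{k-1}^2)$.

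Apply Lemma 2 to $F^+$ and to $Z^jF^+-n\wedge\rho$. In the first case $J=0$. In the second $J=\beta^a\partial_aZ^jf^+$, and (19) bounds $|\mathcal PJ|_0$. Hence

$$\|Z^jF^+(t)\|_1^2\le C\big(1+\mathcal A+\mathcal B+\|F^+\|_{k-1}^2\big).$$

We integrate in time, recover normal derivatives from (9) and $\phi^+$ from $d\phi^+$, and use Gronwall's inequality. This gives $\|(\phi^+,F^+)\|^2_{k-1}\le C\mathcal I$ and completes the proof of (18).

**Convergence.** Put $\mathcal E=\mathcal A+\mathcal B/(2C)$. By (18),

$$\mathcal E^+\le\tfrac12\mathcal E+C'\Big(1+\int_0^t\mathcal E\,dt'\Big).\qquad(24)$$

For large $C'$ the bound $\mathcal E\le2C'e^{2C't}$ holds for $\bar U$, and (24) preserves it. With $k=D+14$ it bounds $U^+$ in $C^{11}$. Since $U^+-\bar U$ is flat, its $C^{10}$ norm is $O(T)$, and this is below $\varepsilon/2$ for small $T$. By continuity and (ii), all iterates exist and stay within distance $\varepsilon$ on one interval $[0,T]$. On that interval (24) bounds them for every $k$.

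Next consider the difference $\Delta U$ of two states, and form $\mathcal A,\mathcal B$ from the differences of their entries, with $k=2$. Subtract the once-differentiated equations for $f^+$ and $\Theta^+$, and the undifferentiated first-order equations for $e^+$, $Q^+$ and $F^+$. Every difference of coefficients multiplies a quantity bounded in $C^4$. The four steps now apply as follows.

- The source $\mathcal P\partial\Delta f^+$ is bounded in $L^2$ by $C(|\Delta f^+|_2+|\Delta G|_1+|\Delta\Theta|_1)$.
- The transported quantities in (20) and (21) become $\partial\Delta\Theta^++K^{ac}\partial_a\Theta^+\partial_c\partial\Delta f^+$ and $\Delta e^+-(\Delta\pi)e^+$.
- The boundary error in (16) is bounded by $C(|\Delta f^+|_2+|\Delta(G,\Theta^+,e^+)|_0)$.
- Eq. (23) becomes $\iota_n\Delta F^+=\beta^a\partial_a\Delta f^++\rho$, with $\|\rho\|_2\le C\|\Delta g\|_2$.

We obtain (18) and (24) without the constant term. For small $T$ this gives

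$$\mathcal E^+(T)\le\tfrac34\,\mathcal E(T).\qquad(25)$$

The iterates converge in this norm and, by interpolation, in $C^\infty$. The limit solves (2), (4), (7), (14) and (15).

The matter equations give $\nabla^\mu T_{\mu\nu}=0$, so the Bianchi identity gives $\Box C_\nu+R_\nu{}^\mu C_\mu=0$. The field $C_\nu$ is flat and satisfies $\nabla_\ell C_\nu=0$ on the boundary. Lemma 1, applied to the differentials of its components, and Gronwall's inequality show that $C_\nu=0$. Thus (3) holds, and existence is proved.

**Uniqueness.** Take any smooth solution with the same data. By Section 2 we may write it on $X$ so that it differs from the reference fields by flat terms. We seek a map $\psi=\exp_{\bar g}\xi$ such that $\psi_*g$ satisfies $C_\nu=0$ and $Q_{\ell\ell|\ell\nu}=0$.

The first condition is the wave map equation for $\psi$. The second reads $\ell^\alpha\ell^\beta\ell^\mu\nabla'_\alpha\nabla'_\beta g_{\mu\nu}=0$, where $\nabla'$ is the connection of $\psi^*\bar g$. The vector $\ell$ is fixed by the given solution and does not depend on $\psi$. Separating the linear parts, we get

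$$\Box\xi=L_1\xi+\sigma(x,\nabla^{\le1}\xi),\qquad \ell^\alpha\ell^\beta\ell^\mu\nabla_\alpha\nabla_\beta(\nabla_\mu\xi_\nu+\nabla_\nu\xi_\mu)=\rho_\nu(x,\nabla^{\le3}\xi).$$

At $\xi=0$ the functions $\sigma,\rho$ and their first derivatives with respect to the jet of $\xi$ are flat. The linear part is of type (13) with $j=3$, the first block being $\xi_\ell$. For large $k$ and small $T$, Lemma 3 therefore defines a contraction of a small ball in the norm on the left of (8).

Its fixed point is $C^{14}$-small, so $\psi$ is a diffeomorphism onto a domain bounded by a graph. Since (2)-(4) and (7) are covariant, the transformed solution is a fixed point of our iteration. By (25) it coincides for a short time with the solution constructed above. The map $\psi$ is smooth, being an isometry between smooth metrics.

**Continuity.** If a sequence of compatible data converges in $C^\infty$ to compatible data, so do the Taylor series at $t=0$. By Borel's theorem and the open mapping theorem, the reference fields can be chosen to converge. The time $T$ and the bounds (24) are then uniform along the sequence. Every subsequence of solutions has a $C^\infty$ limit point, and (25) identifies it with the solution for the limiting data. This proves the theorem. ∎

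# 5. Remarks on the Hypotheses

Condition (B) cannot be omitted. Take the slab $|x^1|\le1+f(t)$ in Minkowski space, with the other spatial directions periodic. Its second fundamental form has rank at most one, so (1) with $a=0$ holds for every small $f$ with $|f'|<1$. If $f''(0)\ne0$, then (A) holds and $q=0$, but $p_0=0$. Functions $f$ with the same Taylor series at $t=0$ then give the same data and, in general, non-isometric space-times. Thus the tensionless equation does not always propagate, and (6) locates its degeneracies wherever a rest frame exists.

Condition (A) excludes umbilic boundaries, which have no preferred rest frame and are treated in [6]. It holds for the static spheres $r>2M$, $r\ne3M$ of the Schwarzschild metric. The theorem therefore covers the mean curvature problem for all compatible vacuum data near a shell bounded by such spheres.

Condition (C) is used only in Lemma 2, and it does not require the matter to be weak. For example, the field of a magnetic Reissner-Nordström solution satisfies the bag condition on every spherically symmetric boundary. If such a boundary moves according to (1) with $a=0$ and has $\chi_A\ne0$, its waves have speed $\frac12$ for any charge.

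The result is classical and local in time. It does not cover spinors, non-abelian gauge fields, or the renormalized Casimir stress discussed in [1].
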